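\documentclass[11pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\HH{{\mathbb H}}
\newcommand\SL{{\rm SL}}
\newcommand\SU{{\rm SU}}
\newcommand\frg{{\mathfrak g}}
\newcommand\frh{{\mathfrak h}}
\newcommand\frp{{\mathfrak p}}
\newcommand\frsl{{\mathfrak{sl}}}
\newcommand\db{{\bar{\partial}}}
\newcommand\pos[1]{\langle #1\rangle}

\begin{document}
\title[]{Non-solvable homogeneous spaces and the Alessandrini--Bassanelli conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Alessandrini and Bassanelli asserts that every compact $p$-K\"ahler manifold is $(p+1)$-K\"ahler, and hence balanced. We show that it is false for every $p\geq 2$ and in every complex dimension $n\geq 5$. For each $n\geq5$ we construct a compact quotient $\Gamma\backslash G$ of a non-solvable Lie group, with an invariant complex structure, which is $(n-2)$-K\"ahler and carries no balanced metric. The case $p=2$ is settled by twistor spaces of tori. We also study closed decomposable forms on complex semisimple Lie algebras. As an application, every finite pattern of existence and non-existence of $p$-K\"ahler structures, for consecutive values of $p$, occurs on a compact complex parallelizable manifold. As a second application, for every $s\geq2$ there is a space $\Gamma\backslash G$ with holomorphically trivial canonical bundle which is $(n-s)$-K\"ahler but not $q$-K\"ahler for any $n-s<q<n$.
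\end{abstract}

\maketitle

\section{Introduction}

\noindent
K\"ahler metrics and balanced metrics are the two ends of a scale of positivity conditions on a compact complex manifold $X$ of complex dimension $n$. Following Alessandrini and Andreatta \cite{AA}, who built on the cone structures of Sullivan \cite{Su}, one says that $X$ is \emph{$p$-K\"ahler} if it has a closed real $(p,p)$-form which is positive on every complex $p$-plane. For $p=1$ this is the K\"ahler condition, and for $p=n-1$ it is equivalent to the existence of a balanced metric \cite{Mi}. Many of the known examples for intermediate values of $p$ are compact quotients $\Gamma\backslash G$ of Lie groups by lattices, with a complex structure induced by a left-invariant one. We refer to them as homogeneous spaces with an \emph{invariant} complex structure.

This paper concerns the relation between the different values of $p$. A K\"ahler manifold is $p$-K\"ahler for all $p$. Alessandrini and Bassanelli \cite{AB} found complex parallelizable nilmanifolds of dimension $2k+1$ which are $p$-K\"ahler exactly for $p>k$. The \emph{Alessandrini--Bassanelli conjecture} (see \cite{AB}, and \cite{LG} for a recent account) predicts that there is always such a threshold: \emph{a compact $p$-K\"ahler manifold is $(p+1)$-K\"ahler}. The cases at issue are $2\leq p\leq n-2$. A weaker form of the conjecture says that a compact manifold which is $p$-K\"ahler for some $1\leq p<n$ is balanced.

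The evidence known to us comes mainly from solvable groups. Fino and Mainenti \cite{FM} proved that an $(n-2)$-K\"ahler almost abelian solvmanifold is K\"ahler. Lo Giudice \cite{LG} studied the conjecture on $(n-2)$-K\"ahler nilmanifolds with nilpotent complex structure and on complex parallelizable nilmanifolds. We are not aware of an earlier counterexample.

The non-solvable setting is suggested by the work of Otal and Ugarte \cite{OU} on a different problem, the classification of the $6$-dimensional unimodular Lie algebras having a complex structure with a non-zero closed $(3,0)$-form. They leave the solvable class, and find that a simple subalgebra makes it very hard for a decomposable complex form to be closed. For direct sums they detect this by projecting onto a simple summand, using a lemma of Magnin \cite{Ma}. In \cite{OU} the lack of closed decomposable forms gives a non-existence theorem. For the $p$-K\"ahler structures of Section~\ref{sec-semisimple} a similar lack works in the opposite direction, because exact decomposable forms are the standard \emph{obstructions}.

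\smallskip

Section~\ref{sec-transverse} contains the elementary facts about positivity that we use. In Section~\ref{sec-main} we consider Lie groups of the form $G=(\R\times\SU(2))\ltimes\R^{2n-4}$. The main result is that, for every $n\geq5$, there is a compact quotient $\Gamma\backslash G$ of complex dimension $n$, with an invariant complex structure, which is $p$-K\"ahler for $p=n-2$ and for no other $p$ between $1$ and $n-1$ (see Theorem~\ref{main}). Thus even the weak form of the conjecture fails, for every $p\geq3$.

The value $p=2$ is treated in Section~\ref{sec-twistor}, where we show that the twistor space of a quaternionic torus is $p$-K\"ahler exactly for even $p$. It follows that the conjecture is false for every $p\geq2$ and in every dimension $n\geq5$ (see Theorem~\ref{conjecture-false}). The only dimension that we do not decide is $n=4$, where the question is whether a $2$-K\"ahler fourfold must be balanced.

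\smallskip

In Section~\ref{sec-semisimple} we turn to spaces with holomorphically trivial canonical bundle. Projecting onto the simple summands, we find the low degrees in which a sum of Lie algebras $\frsl(m,\C)$ has closed decomposable forms. As a first application, any finite pattern of existence and non-existence of $p$-K\"ahler structures is realized, for consecutive values of $p$, by a complex parallelizable manifold (see Theorem~\ref{patterns}). As a second application, a $p$-K\"ahler structure may exist while all the $q$-K\"ahler conditions with $p<q<n$ fail, with $n-p$ as large as we wish (see Corollary~\ref{any-codim}).

\section{Transverse forms}\label{sec-transverse}

\noindent
In this section we fix the notation and give one criterion against, and one in favour of, the existence of $p$-K\"ahler structures. Throughout, $X$ is a compact connected complex manifold of complex dimension $n$.

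\subsection{Positivity on complex planes}

Let ${\rm Gr}_p(X)$ be the compact space of complex $p$-dimensional subspaces $\Pi$ of the tangent spaces of $X$, which we call $p$-planes. Fix an auxiliary Hermitian metric. A real $(p,p)$-form $\Omega$ restricts on $\Pi$ to a multiple $\Omega(\Pi)$ of the volume form. This defines a continuous function on ${\rm Gr}_p(X)$ whose sign does not depend on the metric. The form $\Omega$ is \emph{transverse} if this function is positive, and a \emph{$p$-K\"ahler structure} is a closed transverse $(p,p)$-form.

For a $(k,0)$-form $\psi$ we write
$$
\pos{\psi}=i^{k^2}\,\psi\wedge\bar\psi .
$$
This real form is non-negative on every $k$-plane $\Pi$, and it vanishes on $\Pi$ if and only if $\psi|_\Pi=0$. Moreover $\pos{\psi\wedge\psi'}=\pos{\psi}\wedge\pos{\psi'}$. If $\psi$ is non-zero and decomposable at a point, then $\ker\psi$ is an $(n-k)$-plane, and for a real $(n-k,n-k)$-form $\Omega$ the top degree form $\Omega\wedge\pos{\psi}$ has the sign of $\Omega(\ker\psi)$.

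We say that a $(k,k)$-form is \emph{elementary} if at each point it equals $\pos{\psi}$ for some non-zero decomposable $\psi$. The following obstruction is well known \cite{AA}.

\begin{lemma}\label{obstruction}
If $X$ has an exact elementary $(k,k)$-form, then $X$ is not $(n-k)$-K\"ahler.
\end{lemma}

\begin{proof}
The product of that form with an $(n-k)$-K\"ahler structure would be an exact volume form.
\end{proof}

In the other direction, positivity can be obtained in stages, by the familiar device of adding a large multiple of a semi-positive form (compare \cite{Th,Mi}).

\begin{lemma}\label{stages}
Let ${\rm Gr}_p(X)=K_s\supset K_{s-1}\supset\cdots\supset K_0\supset K_{-1}=\emptyset$ be closed subsets. Suppose that for each $0\leq r\leq s$ there is a closed real $(p,p)$-form $\Omega_r$ which is non-negative on $K_r$ and positive on $K_r\setminus K_{r-1}$. Then $X$ is $p$-K\"ahler.
\end{lemma}

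\begin{proof}
We prove by induction on $r$ that some closed real $(p,p)$-form is positive on $K_r$. For $r=0$ take $\Omega_0$. Suppose that $\Theta$ is closed and positive on $K_{r-1}$. The set $\{\Pi\in K_r\mid \Theta(\Pi)\leq0\}$ is compact and disjoint from $K_{r-1}$, so $\Omega_r$ has a positive lower bound on it. Hence $\Theta+C\,\Omega_r$ is positive on this set for a large constant $C>0$. On the rest of $K_r$ it is positive because $\Omega_r\geq0$ there.
\end{proof}

Notice that nothing is required of $\Omega_r$ outside $K_r$.

\subsection{Planes in the total space of a submersion}

Let $\pi\colon X\to Y$ be a holomorphic submersion. The \emph{rank} of a $p$-plane $\Pi$ is the complex dimension of $\pi_*\Pi$, and its \emph{vertical part} is $\Pi^v=\Pi\cap\ker\pi_*$. We will always apply Lemma~\ref{stages} to the closed sets
\begin{equation}\label{Kr}
K_r=\{\Pi\in{\rm Gr}_p(X)\mid {\rm rank}\,\Pi\leq r\}.
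\end{equation}

\begin{lemma}\label{rank}
Let $\Pi$ be a $p$-plane of rank $r$.
\begin{enumerate}
\item[{\rm (i)}] If $\alpha$ is an $(a,b)$-form on $Y$ with $a>r$ or $b>r$, then $(\pi^*\alpha)|_\Pi=0$.
\item[{\rm (ii)}] If $\alpha$ is a real $(r,r)$-form on $Y$ and $\beta$ is a real $(p-r,p-r)$-form on $X$, then $(\pi^*\alpha\wedge\beta)(\Pi)$ is a positive multiple of $\alpha(\pi_*\Pi)\,\beta(\Pi^v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau^1,\ldots,\tau^r$ be the pull-backs to $\Pi$ of a basis of $(1,0)$-forms of $\pi_*\Pi$. Then $(\pi^*\alpha)|_\Pi$ lies in the algebra generated by the $\tau^j$ and their conjugates, which gives (i). In (ii) it is a positive multiple of $\alpha(\pi_*\Pi)\pos{\tau^1\wedge\cdots\wedge\tau^r}$, and the common kernel of the $\tau^j$ is $\Pi^v$.
\end{proof}

\section{Non-balanced homogeneous spaces with an $(n-2)$-K\"ahler structure}\label{sec-main}

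\noindent
In this section we construct the main examples, which are torus bundles over a Hopf surface. They combine two classical ideas. The complex structure of the fibres is rotated by quaternions, as in the manifolds of Blanchard \cite{Bl} and Sommese \cite{So}, and the monodromy is a hyperbolic integer matrix with a pair of complex eigenvalues, as in the surfaces of Inoue \cite{In}.

\subsection{A quaternionic coframe}\label{sec-coframe}

For $x=(x_1,x_2)\in\C^2$ put
$$
q(x)=\begin{pmatrix}x_1&-\bar x_2\\ x_2&\bar x_1\end{pmatrix}.
$$
These matrices form the algebra $\HH$ of quaternions, and $q(Qx)=Q\,q(x)$ for $Q\in\HH$. For each point $(z,w)$ of $(\C^2\setminus\{0\})\times\C^2$ there is a unique $Q\in\HH$ such that $w=Qz$, namely $Q=q(w)q(z)^{-1}$. We set $t=\log|z|^2$ and define a coframe of $(1,0)$-forms by
\begin{equation}\label{coframe}
\begin{pmatrix}\omega^1\\ \omega^2\end{pmatrix}=q(z)^{-1}dz,
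\qquad
\begin{pmatrix}\omega^3\\ \omega^4\end{pmatrix}=\frac{dw-Q\,dz}{|z|}=\frac{(dQ)\,z}{|z|}.
\end{equation}
In particular $\omega^1=\partial t$ and $\omega^2=(z_1dz_2-z_2dz_1)/|z|^2$. As usual, $\omega^{j\bar k}$ stands for $\omega^j\wedge\overline{\omega^k}$, and so on. We also put
$$
\chi=\tfrac12(\omega^1-\omega^{\bar1}),\qquad h=\pos{\omega^3}+\pos{\omega^4},\qquad \sigma=\omega^{34}.
$$

\begin{lemma}\label{structure}
The coframe \eqref{coframe} satisfies the structure equations
\begin{equation}\label{ecus}
\begin{cases}
\ d\omega^1=-\omega^{2\bar2},\\[2pt]
\ d\omega^2=2\,\chi\wedge\omega^2,\\[2pt]
\ d\omega^3=\chi\wedge\omega^3-\omega^{2\bar4},\\[2pt]
\ d\omega^4=\chi\wedge\omega^4+\omega^{2\bar3}.
\end{cases}
\end{equation}
Consequently,
\begin{equation}\label{dh}
dh=2i\,(\omega^2\wedge\bar\sigma-\omega^{\bar2}\wedge\sigma),\qquad
d\sigma=2\,\chi\wedge\sigma-i\,\omega^2\wedge h,
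\end{equation}
the forms $\pos{\omega^2}$ and $h^2=2\pos{\sigma}$ are closed, and for $c\in\R$ we have
\begin{align}
i\partial\db\, e^{ct}&=e^{ct}\big(c^2\pos{\omega^1}+c\,\pos{\omega^2}\big),\label{ddbar-exp}\\[2pt]
i\partial\db\,(e^{-t}h)&=e^{-t}\big((\pos{\omega^1}+\pos{\omega^2})\wedge h+2\,\omega^{12\bar3\bar4}+2\,\omega^{34\bar1\bar2}\big).\label{ddbar-h}
\end{align}
\end{lemma}

\begin{proof}
Let $k=q(z)/|z|\in\SU(2)$. From \eqref{coframe} and $dt=\omega^1+\omega^{\bar1}$ we get
$$
k^{-1}dk=\begin{pmatrix}\chi&-\omega^{\bar2}\\ \omega^2&-\chi\end{pmatrix},
\qquad
(dQ)\,k=\begin{pmatrix}\omega^3&-\omega^{\bar4}\\ \omega^4&\omega^{\bar3}\end{pmatrix}.
$$
Each of these two matrices $M$ satisfies $dM=-M\wedge k^{-1}dk$. Since $d\chi=d\omega^1$, the first columns of these identities are the equations \eqref{ecus}.

By \eqref{ecus}, both $d\omega^{3\bar3}$ and $d\omega^{4\bar4}$ equal $\omega^2\wedge\bar\sigma-\omega^{\bar2}\wedge\sigma$, and $d\omega^{34}=2\chi\wedge\sigma+\omega^2\wedge(\omega^{3\bar3}+\omega^{4\bar4})$. This is \eqref{dh}. The form $h^2$ is closed because $h\wedge\sigma=0$. Next, $i\partial\db t=-i\,d\omega^1=\pos{\omega^2}$, so $\pos{\omega^2}$ is closed and \eqref{ddbar-exp} holds.

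Finally, $\db h=2i\,\omega^2\wedge\bar\sigma$ and $d(\omega^2\wedge\bar\sigma)=-i\,\omega^{2\bar2}\wedge h$, since the terms containing $\chi$ cancel. Hence
\begin{equation}\label{KV}
i\partial\db h=2\pos{\omega^2}\wedge h .
\end{equation}
For $f=e^{-t}$ we have $i\partial\db(fh)=i\partial\db f\wedge h+f\,i\partial\db h+i\,\partial f\wedge\db h-i\,\db f\wedge\partial h$. By \eqref{ddbar-exp} and \eqref{KV}, the first two terms add up to $f(\pos{\omega^1}+\pos{\omega^2})\wedge h$. The third is $2f\omega^{12\bar3\bar4}$, and the fourth is its conjugate.
\end{proof}

The identity \eqref{KV} is the flat case of a formula of Kaledin and Verbitsky for twistor spaces \cite{KV}. Its role is the following. The form \eqref{ddbar-exp} is positive in the variables $z$ only for $c>0$, whereas a monodromy of determinant one forces exponents of both signs. The term \eqref{KV} compensates for the negative exponent in \eqref{ddbar-h}.

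\subsection{The Lie groups and their lattices}

Fix $n\geq5$ and put $N=n-2\geq3$.

\begin{lemma}\label{polynomial}
The polynomial $P(x)=x^N+3x^2+1$ has $N$ distinct roots $\lambda,\bar\lambda,\mu_1,\ldots,\mu_{N-2}$, where $\lambda\notin\R$, $|\lambda|<1$, $|\mu_j|>1$ and $|\lambda|^2|\mu_1\cdots\mu_{N-2}|=1$.
\end{lemma}

\begin{proof}
On the unit circle $|x^N+1|<|3x^2|$. So $P$ has no root there and, by Rouch\'e's theorem, it has two roots in the open unit disc. They are not real, because $P>0$ on $[-1,1]$. Hence they are conjugate and simple. A multiple root $x$ would satisfy $0=NP(x)-xP'(x)=3(N-2)x^2+N$, and therefore $|x|\leq1$, which we have just excluded. The product of the roots is $\pm1$.
\end{proof}

The companion matrix of $P$ belongs to ${\rm GL}(N,\Z)$, so it preserves the lattice $\Z[i]^N$ of $\C^N$. It is conjugate in ${\rm GL}(N,\C)$ to
$$
D={\rm diag}(\lambda,\bar\lambda,\mu_1,\ldots,\mu_{N-2}).
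$$
Thus there is a lattice $\Lambda\subset\C^N$ of rank $2N$ with $D\Lambda=\Lambda$. We define $R>1$ and $c_1,\ldots,c_{N-2}$ by $R=|\lambda|^{-1}$ and $|\mu_j|=R^{c_j}$. Then
\begin{equation}\label{weights}
c_j>0,\qquad c_1+\cdots+c_{N-2}=2.
\end{equation}

Consider the domain $U=(\C^2\setminus\{0\})\times\C^2\times\C^{N-2}\subset\C^n$, with coordinates $(z,w,u)$, and the following holomorphic automorphisms of $U$:
\begin{align*}
\tau_{(x,y)}(z,w,u)&=(z,\ w+q(x)z,\ u+y),\qquad (x,y)\in\C^2\times\C^{N-2}=\C^N,\\[2pt]
\gamma(z,w,u)&=(Rz,\ R\lambda w_1,\ R\bar\lambda w_2,\ \mu_1u_1,\ldots,\mu_{N-2}u_{N-2}).
\end{align*}
Let $\Gamma$ be the group generated by $\gamma$ and the $\tau_v$ with $v\in\Lambda$.

\begin{proposition}\label{quotient}
The quotient $X_n=\Gamma\backslash U$ is a compact complex manifold of dimension $n$, and $z$ induces a holomorphic submersion $\pi$ from $X_n$ onto the Hopf surface $S=(\C^2\setminus\{0\})/(z\sim Rz)$. Moreover, $X_n=\Gamma\backslash G$ for a simply connected Lie group $G=(\R\times\SU(2))\ltimes\R^{2N}$, and the complex structure is invariant.
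\end{proposition}

\begin{proof}
Write $w=q(x)z$. Then $(z,w,u)\mapsto(z,(x,u))$ is a diffeomorphism from $U$ onto $(\C^2\setminus\{0\})\times\C^N$. It turns $\tau_v$ into the translation by $v$ of the second factor. Since ${\rm diag}(\lambda,\bar\lambda)\in\HH$, it turns $\gamma$ into $(z,v)\mapsto(Rz,Dv)$. Hence $\Gamma=\Z\ltimes\Lambda$ acts freely and properly discontinuously, and $X_n$ is a bundle over $S$ with fibre the torus $\C^N/\Lambda$.

Choose logarithms of $\lambda$ and of the $\mu_j$, and the conjugate logarithm for $\bar\lambda$. Then $\gamma$ lies in a one-parameter group $\gamma^s$ of diagonal maps. Let $K\in\SU(2)$ act by $(z,w,u)\mapsto(Kz,w,u)$, so that $Q$ is sent to $QK^{-1}$. These two actions commute, and they normalize the group of all the $\tau_v$, $v\in\C^N$. The resulting group $G$ acts holomorphically on $U$. The action is simply transitive, because $\R\times\SU(2)$ is simply transitive on $\C^2\setminus\{0\}$ and the $\tau_v$ are simply transitive on each level set of $z$. This identifies $U$ with $G$, endowed with a left-invariant complex structure.
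\end{proof}

\subsection{The $p$-K\"ahler structures of $X_n$}

On $U$ we consider the closed forms
$$
\nu_j=\pos{du_j},\qquad \nu=\nu_1\wedge\cdots\wedge\nu_{N-2},\qquad \hat\nu_j=\bigwedge_{l\neq j}\nu_l,
$$
where $\hat\nu_1=1$ if $N=3$. The function $t$ and the forms $\omega^1,\ldots,\omega^4$, $\nu_j$ are invariant under the $\tau_v$. The map $\gamma$ fixes $\omega^1$ and $\omega^2$, which therefore form a coframe on $S$, and it multiplies $\omega^3$ and $\omega^4$ by $\lambda$ and $\bar\lambda$. Thus
\begin{equation}\label{scaling}
\gamma^*e^{t}=R^2e^t,\qquad \gamma^*h=R^{-2}h,\qquad \gamma^*\nu_j=R^{2c_j}\nu_j .
\end{equation}
By \eqref{weights} and \eqref{scaling}, the following forms descend to $X_n$:
$$
F=e^th+\sum_{j}e^{-c_jt}\nu_j,\qquad h^2\wedge\nu,\qquad
\xi_0=e^{-t}h\wedge\nu,\qquad \xi_j=e^{c_jt}h^2\wedge\hat\nu_j ,
$$
where $1\leq j\leq N-2$. The forms $\xi_0,\ldots,\xi_{N-2}$ have bidegree $(N-1,N-1)$.

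\begin{proposition}\label{existence}
The manifold $X_n$ is $(n-2)$-K\"ahler.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{stages}, with $p=N$, to the sets \eqref{Kr} defined by $\pi\colon X_n\to S$ and to the real $(N,N)$-forms
$$
\Omega_0=h^2\wedge\nu,\qquad
\Omega_1=i\partial\db\,(\xi_0+\xi_1+\cdots+\xi_{N-2}),\qquad
\Omega_2=\pos{\omega^{12}}\wedge F^{N-2}.
$$
The forms $\Omega_0$ and $\Omega_1$ are clearly closed. By \eqref{dh}, each term of $dF$ contains one of $\omega^1,\omega^2,\omega^{\bar1},\omega^{\bar2}$, so $\Omega_2$ is closed as well. Observe that the $N$ forms
\begin{equation}\label{vertical}
\omega^3,\ \omega^4,\ du_1,\ldots,du_{N-2}
\end{equation}
restrict to a basis of $(1,0)$-forms on each vertical space $\ker\pi_*$. We distinguish three cases, according to the rank.

\smallskip

\noindent $\bullet$ Rank $0$. An $N$-plane of rank $0$ is a vertical space, and $\Omega_0$ is positive on it.

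\smallskip

\noindent $\bullet$ Rank $1$. Since $\nu$ and $h^2\wedge\hat\nu_j$ are closed, \eqref{ddbar-exp} and \eqref{ddbar-h} give
\begin{equation}\label{Omega1}
\Omega_1=\sum_{j=0}^{N-2}\alpha_j\wedge\xi_j+2e^{-t}(\omega^{12\bar3\bar4}+\omega^{34\bar1\bar2})\wedge\nu,
\end{equation}
where
$$
\alpha_0=\pos{\omega^1}+\pos{\omega^2},\qquad \alpha_j=c_j^2\pos{\omega^1}+c_j\pos{\omega^2}\quad(j\geq1).
$$
By \eqref{weights}, all the $\alpha_j$ are positive $(1,1)$-forms on $S$. By Lemma~\ref{rank}~(i), the last term in \eqref{Omega1} vanishes on $K_1$, and the whole of $\Omega_1$ vanishes on $K_0$.

Let $\Pi$ have rank $1$, so that $\Pi^v$ is a hyperplane of the vertical space. Each $\xi_j$ is a combination, with positive coefficients, of forms $\pos{\psi}$ where $\psi$ is a product of $N-1$ of the forms \eqref{vertical}. All the $N$ such products occur: those omitting $\omega^3$ or $\omega^4$ in $\xi_0$, and the one omitting $du_j$ in $\xi_j$. At least one of them is non-zero on $\Pi^v$. So $\xi_j(\Pi^v)\geq0$ for every $j$, with strict inequality for some $j$. Lemma~\ref{rank}~(ii) now gives $\Omega_1(\Pi)>0$.

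\smallskip

\noindent $\bullet$ Rank $2$. The form $\pos{\omega^{12}}$ is a volume form on $S$, and $F$ is positive definite on the vertical spaces. By Lemma~\ref{rank}, $\Omega_2$ vanishes on $K_1$ and is positive on the planes of rank $2$.

\smallskip

The hypotheses of Lemma~\ref{stages} hold, so $X_n$ is $N$-K\"ahler.
\end{proof}

\begin{proposition}\label{non-existence}
The manifold $X_n$ is not $p$-K\"ahler for $p=n-1$, nor for $1\leq p\leq n-3$.
\end{proposition}

\begin{proof}
The form $\omega^1$ is defined on $X_n$, so $\pos{\omega^2}=d(-i\,\omega^1)$ is an exact elementary $(1,1)$-form. Lemma~\ref{obstruction} excludes $p=n-1$.

Let $1\leq p\leq N-1$ and $k=N-p$. If $k\leq N-2$, take $\Theta=\nu_1\wedge\cdots\wedge\nu_k$ and $c=-(c_1+\cdots+c_k)$. If $k=N-1$, take $\Theta=h^2\wedge\hat\nu_1$ and $c=c_1$. In both cases $\Theta$ is a closed $(k,k)$-form on $U$, the form $e^{ct}\Theta$ descends to $X_n$, and $c\neq0$. The $3$-form $\zeta=-i\,\chi\wedge\pos{\omega^2}$ also descends. It is closed by \eqref{ecus}, and $dt\wedge\zeta=\pos{\omega^{12}}$. Therefore
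$$
e^{ct}\pos{\omega^{12}}\wedge\Theta=d\big(c^{-1}e^{ct}\zeta\wedge\Theta\big)
$$
is an exact elementary $(k+2,k+2)$-form on $X_n$. Since $n-(k+2)=p$, we conclude again by Lemma~\ref{obstruction}.
\end{proof}

Putting together Propositions~\ref{quotient}, \ref{existence} and~\ref{non-existence} we obtain the main result.

\begin{theorem}\label{main}
For every $n\geq5$ there is a compact homogeneous space $X_n=\Gamma\backslash G$ with an invariant complex structure, of complex dimension $n$, such that for $1\leq p\leq n-1$ the manifold $X_n$ is $p$-K\"ahler if and only if $p=n-2$. In particular, $X_n$ is $(n-2)$-K\"ahler and admits no balanced metric, invariant or not.
\end{theorem}

\section{Twistor spaces of tori and the case $p=2$}\label{sec-twistor}

\noindent
Theorem~\ref{main} covers every $p\geq3$. In this section we reach $p=2$ by using several copies of the quaternionic factor and no monodromy.

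Let $m\geq1$, let $L$ be a lattice of rank $4m$ in $\HH^m$, and put $T=\HH^m/L$. On $(\C^2\setminus\{0\})\times(\C^2)^m$, with coordinates $(z,w^1,\ldots,w^m)$, write $w^l=Q_lz$ with $Q_l\in\HH$. The group $\C^*$ acts by scalar multiplication, which fixes the $Q_l$. The lattice $L$ acts by translating $(Q_1,\ldots,Q_m)$. Both actions are holomorphic, and the quotient $Z_m$ is a compact complex manifold of dimension $2m+1$, diffeomorphic to $\C P^1\times T$. It is the twistor space of $T$.

\begin{proposition}\label{twistor}
For $1\leq p\leq 2m$, the manifold $Z_m$ is $p$-K\"ahler if and only if $p$ is even.
\end{proposition}

\begin{proof}
Define $\omega^3_l$, $\omega^4_l$, $h_l$, $\sigma_l$ from $Q_l$ as in Section~\ref{sec-coframe}, and now let $h=\sum_l h_l$ and $\sigma=\sum_l\sigma_l$. The equations \eqref{dh} are linear in $(h,\sigma)$, so they still hold. The forms $\omega^3_l$, $\omega^4_l$ and $\omega^2$ vanish on the orbits of $\C^*$. An element $a\in\C^*$ multiplies $\omega^3_l$ and $\omega^4_l$ by $a/|a|$, and $\omega^2$ by $a^2/|a|^2$. Hence $h$, $\pos{\sigma}$ and $\pos{\omega^2}$ descend to $Z_m$, where $h+\pos{\omega^2}$ is a Hermitian metric. From \eqref{dh} we get
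$$
d\pos{\sigma}=-i\,(\omega^2\wedge\bar\sigma-\omega^{\bar2}\wedge\sigma)\wedge h=-\tfrac12\,h\wedge dh,
\qquad \pos{\omega^2}\wedge dh=0 .
$$
So $\kappa=h^2+4\pos{\sigma}$ is closed; up to a constant, it is the quaternionic $4$-form of Kraines \cite{Kr}. For $1\leq j\leq m$, the $(2j,2j)$-form
$$
\Omega=\kappa^j+2j\,\pos{\omega^2}\wedge h^{2j-1}
$$
is then closed. It is the sum of the transverse form $(h+\pos{\omega^2})^{2j}$ and of $\kappa^j-h^{2j}$. The latter is a sum of forms $\pos{\psi}$, so $\Omega$ is transverse.

Now let $p$ be odd, and suppose that $\Omega$ is a $p$-K\"ahler structure. Let $\iota_+,\iota_-\colon T\to Z_m$ be the inclusions of the fibres over $z=(1,0)$ and $z=(0,1)$, which are complex submanifolds. Writing $Q_l=q(x^l)$, the pair $(\omega^3_l,\omega^4_l)$ equals $(dx^l_1,dx^l_2)$ on the first fibre and $(-d\bar x^l_2,d\bar x^l_1)$ on the second. So the two fibres induce opposite complex structures on $T$. These define the same orientation, because $\dim_\C T=2m$ is even. Their K\"ahler forms are $h_0=\iota_+^*h$ and $\iota_-^*h=-h_0$. Transversality implies
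$$
\int_T\iota_+^*\Omega\wedge h_0^{2m-p}>0,\qquad \int_T\iota_-^*\Omega\wedge(-h_0)^{2m-p}>0 .
$$
But $\iota_+$ and $\iota_-$ are homotopic and $2m-p$ is odd, so the two integrals are opposite. This is a contradiction.
\end{proof}

In particular, the fivefold $Z_2$ is $2$-K\"ahler and not $3$-K\"ahler. Together with the manifolds $X_{p+2}$ of Theorem~\ref{main}, this gives the following answer to the conjecture.

\begin{theorem}\label{conjecture-false}
For every $p\geq2$ there is a compact $p$-K\"ahler manifold, of dimension at least $p+2$, which is not $(p+1)$-K\"ahler. For $p\geq3$ it can be taken of dimension $p+2$, and hence non-balanced. Thus the Alessandrini--Bassanelli conjecture holds only for $p=1$, and it fails in every complex dimension $n\geq5$.
\end{theorem}

\begin{remark}\label{dim4}
In dimension $5$ both implications predicted by the conjecture fail, on $Z_2$ and on $X_5$ respectively. We do not know whether a compact $2$-K\"ahler fourfold is always balanced. The construction of Section~\ref{sec-main} does not apply to $n=4$, since the contracted quaternionic factor would fill the whole fibre and leave no direction to be expanded.
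\end{remark}

\section{Closed decomposable forms on semisimple Lie algebras}\label{sec-semisimple}

\noindent
In this section we show that the conjecture also fails for homogeneous spaces with holomorphically trivial canonical bundle, and that the set of admissible values of $p$ can be very irregular. As in \cite{OU}, the problem is to decide when a Lie algebra has a closed decomposable form, and for a direct sum we solve it on the simple summands.

\subsection{Complex parallelizable manifolds}

Let $G$ be a connected complex semisimple Lie group of dimension $n$, with Lie algebra $\frg$. By a theorem of Borel \cite{Bo}, $G$ has a discrete cocompact subgroup $\Gamma$. The elements of $\wedge^k\frg^*$, where $\frg^*$ is the complex dual, are holomorphic forms on $X=\Gamma\backslash G$. Since $\frg$ is unimodular, all the elements of $\wedge^{n-1}\frg^*$ are closed. The next lemma is essentially the criterion of \cite{AB}; we include the proof because we need the $\partial\db$-exactness in (i).

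\begin{lemma}\label{parallelizable}
Let $1\leq k\leq n-1$ and $p=n-k$.
\begin{enumerate}
\item[{\rm (i)}] If $\wedge^k\frg^*$ contains no non-zero closed decomposable form, then $X$ has a transverse $(p,p)$-form of the type $i\partial\db\xi$, with $\xi$ real.
\item[{\rm (ii)}] If $\wedge^k\frg^*$ contains a non-zero exact decomposable form, then $X$ is not $p$-K\"ahler.
\item[{\rm (iii)}] The kernel of a non-zero closed decomposable form in $\wedge^k\frg^*$ is a unimodular subalgebra of codimension $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi\in\wedge^k\frg^*$ be non-zero and decomposable, with kernel $\Pi$. For $\beta\in\wedge^{p-1}\frg^*$ we have $d(\beta\wedge\psi)=0$, so $d\beta\wedge\psi=\pm\beta\wedge d\psi$. Hence
\begin{equation}\label{duality}
d\psi=0\quad\Longleftrightarrow\quad (d\beta)|_\Pi=0\ \text{ for every }\beta\in\wedge^{p-1}\frg^*.
\end{equation}
For (i), take $\xi=\sum_a\pos{\beta_a}$, where $\{\beta_a\}$ is a basis of $\wedge^{p-1}\frg^*$. The $\beta_a$ are holomorphic, so $i\partial\db\xi=\sum_a\pos{d\beta_a}$, and this form is transverse by \eqref{duality}. If $\psi$ is exact then so is $\pos{\psi}$, and (ii) follows from Lemma~\ref{obstruction}. In (iii), $\Pi$ is a subalgebra because the kernel of a closed form is involutive. By \eqref{duality} all the $(p-1)$-forms on $\Pi$ are closed, which means that $\Pi$ is unimodular.
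\end{proof}

\subsection{The simple case}

\begin{lemma}\label{slm}
Let $m\geq2$, and let $\frh$ be a complex subalgebra of $\frsl(m,\C)$ of codimension $k\geq1$.
\begin{enumerate}
\item[{\rm (i)}] One has $k\geq m-1$.
\item[{\rm (ii)}] If $m\geq6$, $k\leq 5m/4$ and $\frh$ is unimodular, then $k=m$.
\end{enumerate}
Moreover, $\frsl(m,\C)$ has a non-zero exact decomposable $m$-form.
\end{lemma}

\begin{proof}
If $\frh$ preserves a subspace of $\C^m$ of dimension $j$, with $0<j<m$, then $k\geq j(m-j)$. Otherwise $\frh$ is semisimple \cite[\S19.1]{Hu}, and the trace form is non-degenerate on $\frh$ and on its orthogonal complement $\frh^\perp$. The kernel of the action of $\frh$ on $\frh^\perp$ is a proper ideal of $\frsl(m,\C)$, so it is zero. Therefore $\frh$ embeds in $\mathfrak{so}(k,\C)$, and comparing dimensions we get
\begin{equation}\label{irreducible}
k(k+1)\geq2(m^2-1).
\end{equation}
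In both cases (i) holds.

Under the hypotheses of (ii) we have $k<2(m-2)$, and \eqref{irreducible} is false. So $\frh$ preserves a line or a hyperplane, and it lies in the corresponding stabilizer $\frp\cong\mathfrak{gl}(m-1,\C)\ltimes\C^{m-1}$. Its codimension in $\frp$ is
$$
k-m+1\leq \tfrac m4+1<m-2 .
$$
By (i), applied to $\frh\cap\frsl(m-1,\C)$, the subalgebra $\frh$ contains $\frsl(m-1,\C)$. Then $\frh\cap\C^{m-1}$ is a non-zero $\frsl(m-1,\C)$-submodule of $\C^{m-1}$, so it is all of $\C^{m-1}$. Hence $\frh$ contains $\frsl(m-1,\C)\ltimes\C^{m-1}$, which has codimension one in $\frp$. Since $\frp$ is not unimodular, $\frh\neq\frp$ and $k=m$.

For the last statement, consider the submersion $\SL(m,\C)\to\C^m\setminus\{0\}$ given by the first column. The form $dx_1\wedge\cdots\wedge dx_m$ is the differential of $\frac1m$ times its contraction with the Euler vector field. Both forms are $\SL(m,\C)$-invariant, so their pull-backs are left-invariant.
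\end{proof}

\subsection{Direct sums and applications}

\begin{proposition}\label{sums}
Let $m\geq6$ and $\frg=\frg_1\oplus\cdots\oplus\frg_l$, where $\frg_j=\frsl(m_j,\C)$ and $m_j\geq m$. If $\frg$ has a non-zero closed decomposable $k$-form with $1\leq k\leq5m/4$, then $k=m_j$ for some $j$.
\end{proposition}

\begin{proof}
By Lemma~\ref{parallelizable}~(iii) there is a unimodular subalgebra $\frh$ of codimension $k$. Let $\pi_j\colon\frg\to\frg_j$ be the projection. The intersection $\frh\cap\frg_j$ has codimension at most $k$ in $\frg_j$, so it is non-zero, and it is an ideal of $\pi_j(\frh)$. Since $\frg_j$ is simple, either $\frg_j\subset\frh$ or $\pi_j(\frh)\neq\frg_j$.

In the second case $\pi_j(\frh)$ has codimension at least $m-1$ in $\frg_j$, by Lemma~\ref{slm}~(i). As $\frh\subset\bigoplus_j\pi_j(\frh)$ and $1\leq k<2(m-1)$, this case occurs for exactly one index $j$. So $\frh$ contains all the other summands, and $\frh\cap\frg_j$ has codimension $k$ in $\frg_j$. It is an ideal of $\frh$, hence unimodular, and Lemma~\ref{slm}~(ii) gives $k=m_j$.
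\end{proof}

\begin{theorem}\label{patterns}
Let $E$ be a non-empty subset of $\{0,1,\ldots,\ell\}$ and let $m\geq\max\{6,4\ell\}$. Let $X$ be a compact quotient of $G=\prod_{a\in E}\SL(m+a,\C)$ by a lattice, and put $n=\dim_\C X$. Then, for $1\leq k\leq m+\ell$,
$$
X\text{ is }(n-k)\text{-K\"ahler}\quad\Longleftrightarrow\quad k-m\notin E .
$$
\end{theorem}

\begin{proof}
Notice that $k\leq5m/4<n$. If $k-m\notin E$, we apply Proposition~\ref{sums} and Lemma~\ref{parallelizable}~(i). If $k-m\in E$, we pull back to $\frg$ the exact decomposable $k$-form on the summand $\frsl(k,\C)$ given by Lemma~\ref{slm}, and apply Lemma~\ref{parallelizable}~(ii).
\end{proof}

Products of $p$-K\"ahler manifolds were studied by Alessandrini \cite{Al}. Thanks to the exactness in Lemma~\ref{parallelizable}~(i), in the next result nothing has to be assumed about the first factor.

\begin{proposition}\label{product}
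Let $Y$ be any compact connected complex manifold of dimension $s$, and let $X$ be a compact quotient of $\SL(m,\C)$ by a lattice, with $m\geq\max\{6,s+1\}$. Then $Y\times X$ is $p$-K\"ahler for $p=\dim_\C X$.
\end{proposition}

\begin{proof}
For $1\leq r\leq s$ we have $r<m$. By Proposition~\ref{sums} and Lemma~\ref{parallelizable}~(i), there is a real form $\xi_r$ on $X$ such that $i\partial\db\xi_r$ is a transverse $(p-r,p-r)$-form. Let $F$ be a Hermitian metric on $Y$, let $\Omega_0$ be the pull-back of a positive volume form of $X$, and put
$$
\Omega_r=i\partial\db\,(F^r\wedge\xi_r),\qquad 1\leq r\leq s .
$$
Consider the sets \eqref{Kr} defined by the projection onto $Y$. Each term of $\Omega_r-F^r\wedge i\partial\db\xi_r$ contains one of the forms $\partial (F^r)$, $\db (F^r)$, $\partial\db (F^r)$, so it vanishes on $K_r$ by Lemma~\ref{rank}~(i). By Lemma~\ref{rank}, the form $F^r\wedge i\partial\db\xi_r$ vanishes on $K_{r-1}$ and is positive on $K_r\setminus K_{r-1}$. Since $\Omega_0$ is closed and positive on $K_0$, Lemma~\ref{stages} applies.
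\end{proof}

\begin{corollary}\label{any-codim}
For every $s\geq2$ there is a compact homogeneous space $\Gamma\backslash G$, of some complex dimension $n>s$, having an invariant complex structure with a non-zero closed invariant $(n,0)$-form, which is $(n-s)$-K\"ahler and is not $q$-K\"ahler for any $n-s<q<n$.
\end{corollary}

\begin{proof}
Let $Y$ be the product of a primary Kodaira surface and a complex torus of dimension $s-2$. It is a nilmanifold with an invariant coframe of $(1,0)$-forms satisfying
$$
d\eta^1=\cdots=d\eta^{s-1}=0,\qquad d\eta^s=\eta^{1\bar1}.
$$
The form $\eta^1\wedge\cdots\wedge\eta^s$ is closed. So the manifold $Y\times X$ of Proposition~\ref{product} has a non-zero closed invariant $(n,0)$-form, and it is $(n-s)$-K\"ahler. For $1\leq k\leq s-1$, the elementary form
$$
\pos{\eta^1\wedge\cdots\wedge\eta^k}=d\big(i\,\eta^s\wedge\pos{\eta^2\wedge\cdots\wedge\eta^k}\big)
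$$
is exact, so $Y\times X$ is not $(n-k)$-K\"ahler by Lemma~\ref{obstruction}.
\end{proof}

\end{document}
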